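\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}

\title{Rep-tiles with few copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair, Cahn, Kjuchukova and Schwartz proved that every compact smooth $n$-manifold in $\R^n$ with connected boundary is isotopic to a polycube $2^n$ copies of which tile a cube, and hence to a rep-tile. We show that for $n\geq3$ the optimal number of copies is $n$. Every such manifold is isotopic to a polyhedron $n$ copies of which tile a cube, and also to a rep-tile $n$ copies of which tile a prism, while for some manifolds no convex body can be tiled with fewer copies. For polycubes in a cube we lower $2^n$ to $2^{\lceil\log_2n\rceil}\leq 2n-2$. This is optimal when $n=3$ and when $n$ is a power of two.
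\end{abstract}
\maketitle

\section{How many tiles are needed}

\subsection{Main result.}
We prove that $n$ congruent tiles suffice to realize any isotopy type of tile in dimension $n$, and that fewer do not. A set $T$ \emph{$k$-tiles} $P$ if $P$ is a union of $k$ congruent copies of $T$ with disjoint interiors. A compact set with non-empty interior is a \emph{rep-tile} if it is tiled by finitely many congruent smaller copies of itself. A \emph{polycube} is a manifold which is a finite union of cells of a cubical grid. Isotopies are ambient topological isotopies unless we say otherwise.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $R\subset\R^n$ be a compact smooth or PL $n$-manifold with connected boundary. Then $R$ is isotopic to each of the following:
\begin{enumerate}
\item[(a)] a PL manifold which $n$-tiles a cube;
\item[(b)] a PL rep-tile which $n$-tiles a prism over an $(n-1)$-simplex;
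\item[(c)] a polycube which $2^{\lceil\log_2n\rceil}$-tiles a cube, and so is a rep-tile.
\end{enumerate}
In each case the tiles are permuted transitively by a group of rotations.
\end{theorem}

For $n\leq2$ the manifold $R$ is a ball, and there is nothing to prove. In every higher dimension, parts (a) and (b) are best possible.

\begin{theorem}\label{thm:lower}
For each $n\geq3$ there is a compact smooth $n$-manifold $R_n\subset\R^n$ with connected boundary such that no set isotopic to $R_n$ can $k$-tile a convex body with $k<n$. Moreover, no polycube isotopic to $R_3$ can $3$-tile a cube.
\end{theorem}

Let $p(n)$ be the least number such that every $R$ as above is isotopic to a polycube which tiles a cube with at most $p(n)$ copies.

\begin{corollary}
For $n\geq3$ we have $n\leq p(n)\leq2^{\lceil\log_2n\rceil}\leq2n-2$. Also $p(3)=4$, and $p(2^a)=2^a$ for $a\geq2$.
\end{corollary}

In particular, ``PL manifold'' cannot be replaced by ``polycube'' in (a), at least when $n=3$. We do not determine $p(n)$ when $n\geq5$ is not a power of two.

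\subsection{Earlier work.}
Rep-tiles go back to Gardner and Golomb \cite{Ga,Go}. Adams \cite{A95,A97} built tiles of complicated topology by trading pieces between symmetrically placed tiles. He showed that four congruent tiles, homeomorphic to any given compact $3$-manifold in $\R^3$ with connected boundary, can fill a ball. Oh \cite{Oh} studied tilings of the ball by congruent knotted solid tori. Blair, Marley and Richards \cite{BMR} showed that in dimension three, up to \emph{homeomorphism}, two polycubes suffice to tile a cube. The best previous result for isotopy types in all dimensions is the following.

\begin{theorem}[{Blair, Cahn, Kjuchukova and Schwartz \cite[Theorems 1.2 and 3.4]{BCKS}}]
A compact smooth $n$-manifold in $\R^n$ with connected boundary is isotopic to a polycube which $2^n$-tiles a cube, and hence to a rep-tile.
\end{theorem}

We take from \cite{BCKS} the plan of cutting the complement of $R$ into balls, as in \cite{KT}, and handing them to other tiles by finger moves. There each of $n$ balls is passed through its own facet of one of $2^n$ subcubes. Here the balls travel to arbitrary tiles, and the exterior of the container acts as one of the recipients. This last step destroys any cubical structure, so we also prove a straightening result for whole tilings. For a single smooth hypersurface or knot, such a result is due to Boege, Hinojosa and Verjovsky \cite{BHV}.

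The lower bound uses the cup-length estimate of Lusternik--Schnirelmann theory \cite{CLOT}. The obstruction to two knotted solid tori is elementary and belongs to the setting of \cite{Oh}; we claim no novelty for it. The statement about three polycubes is a relative of the theorem of Stewart and Wormstein \cite{SW} on polyominoes of order three. We also show that the two-tile theorem of \cite{BMR} fails in every dimension $n\geq5$ (Proposition~\ref{prop:homeo}).

Section~\ref{sec:containers} describes the containers and their symmetry groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Explicit containers in all dimensions}\label{sec:containers}

\begin{definition}
A \emph{rotational dissection} $(P,G,D)$ consists of a finite group $G\subset SO(n)$, a $G$-invariant convex polytope $P$ with $0$ in its interior, and the intersection $D$ of $P$ with a convex polyhedral cone at $0$, such that the sets $gD$, $g\in G$, tile $P$.
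\end{definition}

\begin{definition}
Let $\Phi$ be a finite spanning set of linear functionals on $\R^n$. A \emph{$\Phi$-polyhedron} is a finite union of compact convex sets, each defined by finitely many inequalities $\pm\alpha\leq q$ with $\alpha\in\Phi$ and $q\in\Q$. A rotational dissection is \emph{$\Phi$-rational} if $P$ and $D$ are $\Phi$-polyhedra and $G$ permutes $\pm\Phi$.
\end{definition}

\subsection{A cube in $n$ pieces.}\label{ex:a}
Let $P=[-1,1]^n$ and write $n=2^am$ with $m$ odd. If $m>1$, let $\Z/m$ permute coordinates $x_1,\dots,x_m$ cyclically. If $a>0$, let $(\Z/2)^a$ change an even number of signs among further coordinates $y_1,\dots,y_{a+1}$. There are enough coordinates: $a+1\leq2^a$, and $m+a+1\leq2^am$ when $m\geq3$ and $a\geq1$. The product $G$ of these groups has order $n$ and preserves orientation. Define $D\subset P$ by $x_1\geq x_2,\dots,x_m$ and $y_1,\dots,y_a\geq0$.

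\subsection{A prism in $n$ pieces.}\label{ex:b}
Identify Euclidean $n$-space with $V\times\R$, where $V=\{x\in\R^n:\sum x_i=0\}$, and call the last coordinate $z$. Put
\[
\Delta=\{x\in V: x_i-x_{i+1}\geq-1\text{ for all }i\in\Z/n\},\qquad P=\Delta\times[-1,1].
\]
Let $G$ be generated by the map which permutes the $x_i$ cyclically and multiplies $z$ by $(-1)^{n-1}$. This is a rotation of order $n$. Define $D\subset P$ by $x_1\geq x_2,\dots,x_n$. The dissection is $\Phi$-rational for $\Phi=\{x_i-x_j:i\neq j\}\cup\{z\}$.

For a positive integer $M$, the hyperplanes $x_i-x_j\in\frac1M\Z$ cut $V$ into the alcoves of an affine Weyl group of type $\tilde A_{n-1}$. Each alcove is congruent to $\frac1{nM}\Delta$. Together with the hyperplanes $z\in\frac2{nM}\Z$, they cut space into congruent copies of $\frac1{nM}P$. An $n$-manifold which is a $\Phi$-polyhedron is a union of these cells when $M$ is sufficiently divisible.

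\subsection{A cube in $2^{\lceil\log_2n\rceil}$ pieces.}\label{ex:c}
Let $P=[-1,1]^n$ and $a=\lceil\log_2n\rceil$, so that $a+1\leq n$ for $n\geq3$. Let $G$ change an even number of signs among $x_1,\dots,x_{a+1}$, and define $D\subset P$ by $x_1,\dots,x_a\geq0$. This dissection is $\Phi$-rational for $\Phi=\{x_1,\dots,x_n\}$. An $n$-manifold which is a $\Phi$-polyhedron is now a polycube.

\medskip
The following observation is used for cubes in \cite{BMR,BCKS}.

\begin{lemma}\label{lem:rep}
In Sections~\ref{ex:b} and~\ref{ex:c}, an $n$-manifold $T$ which is a $\Phi$-polyhedron and tiles $P$ is a rep-tile.
\end{lemma}
\begin{proof}
$T$ is tiled by congruent small copies of $P$, and each of these is tiled by correspondingly small copies of $T$.
\end{proof}

\section{$n$ tiles are enough}\label{sec:proof}

Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:general}
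Let $n\geq3$, let $(P,G,D)$ be a rotational dissection with $|G|\geq n$, and let $R$ be as in Theorem~\ref{thm:main}. Then $R$ is isotopic to a PL manifold $T$ such that the sets $gT$, $g\in G$, tile $P$. If the dissection is $\Phi$-rational, $T$ can be chosen to be a $\Phi$-polyhedron.
\end{theorem}

A smooth $R$ is isotopic to a PL one by Whitehead's triangulation theory \cite[Chapter II]{Mu}, so we assume that $R$ is PL.

\subsection{Overview and conventions.}
We find a connected open set $U$ which is disjoint from its other $G$-images, and which meets $n$ tiles and the exterior of $P$. We place $R$ inside one tile, and distribute the complement of $R$ in a ball among the other $n-1$ tiles and the exterior. The isotopy types of these $n$ recipients do not change. In particular, the exterior can be pushed back to where it started. Repeating this in each image of $U$ gives a PL tiling, which we then straighten.

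We use standard regular neighborhood theory \cite[Chapters 3 and 4]{RS}. Let $L$ be a compact polyhedron. A \emph{thin neighborhood} of $L$ is a set $N=\{f\leq\delta\}$, where $f\geq0$ is a PL function with zero set $L$. Here $\delta>0$ is so small that $N$ is a derived neighborhood in a triangulation containing all the polyhedra under discussion. For a PL $n$-submanifold $M$, the following hold.

\begin{enumerate}
\item[(N1)] Suppose $B$ is a PL $n$-ball and $B\cap M=\partial B\cap\partial M$ is an $(n-1)$-ball. Then a PL isotopy supported near $B$ takes $M$ to $M\cup B$.
\item[(N2)] Suppose $L\cap M\subset\partial M$. Then a PL isotopy supported near $N$ takes $M$ to $\overline{M\setminus N}$. Indeed, by uniqueness of regular neighborhoods, $N\cap M$ is a collar on $N\cap\partial M$.
\item[(N3)] Suppose $L\subset M\subset P$ with $M$ compact, and $N$ is a thin neighborhood of $L$ \emph{in $P$}. Then $M\cup N$ is a PL manifold isotopic to $M$. Indeed, it is obtained by gluing the manifolds $\overline{M\setminus N}$ and $N$ along the $(n-1)$-manifold $M\cap\{f=\delta\}$ in their boundaries. It collapses to $M$, so after adding outer collars both are regular neighborhoods of $M$.
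\end{enumerate}

\subsection{Inserting $R$.}
In the next lemma, closures and boundaries are taken in $U$, and isotopies are PL with compact support in $U$.

\begin{lemma}\label{lem:insert}
Let $U\subset\R^n$ be a connected open set, tiled by non-empty PL $n$-submanifolds $A_0,\dots,A_k$ which are closed in $U$, where $k\geq n$. Suppose each $A_i$ has finitely many components, each with connected non-empty boundary. Then $U$ has a tiling $A_0',\dots,A_k'$, agreeing with the given one outside a compact set, such that:
\begin{enumerate}
\item $A_i'$ is isotopic to $A_i$ for $i\geq1$;
\item $A_0'$ is the union of an isotopic copy of $A_0$, a disjoint manifold isotopic in $\R^n$ to $R$, and a $1$-handle joining them.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the $A_i$ \emph{colors}. Choose a point of $\partial A_0$ which lies in exactly one other color, say $A_1$. A thin neighborhood of this point meets $A_0$ in a ball $B_0$. This ball meets $A_1$ in an $(n-1)$-ball $\beta$ and misses the remaining colors. Shrink $R$ into the interior of $B_0$ and put $Y=\overline{B_0\setminus R}$.

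Each component of $Y$ has boundary, so $Y$ is a regular neighborhood of a complex of dimension at most $n-1$. The associated handle decomposition has indices $0,\dots,n-1$, and handles of equal index are disjoint. Thus $Y$ is tiled by sets $Y_1,\dots,Y_n$, each a disjoint union of balls. Some handle contains an open subset of $\partial B_0$ which misses all other handles. Number the $Y_i$ so that this handle belongs to $Y_1$. After moving $R$ and the handles by an isotopy of $B_0$, we may assume that $\beta$ lies in this open set.

Replace $A_0$ by $\overline{A_0\setminus B_0}\sqcup R$, and $A_i$ by $A_i\cup Y_i$ for $1\leq i\leq n$. By (N1) and (N2), each color is now an isotopic copy of the original color together with some \emph{extra} components. These are $R$ for color $0$, and balls for the other colors. Every component still has connected boundary.

It follows that $W=\bigcup_i\partial A_i$ is connected. Suppose instead that $W$ is a disjoint union of non-empty closed sets $W'$ and $W''$. Sort the components of all colors according to which of the two contains their boundary. Distinct components meet only in boundary points, so this splits $U$ into two disjoint non-empty closed sets, which is impossible.

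Let $B$ be an extra component of $A_i$. There is an arc in $W$ from $B$ to another component of $A_i$. Passing to a subarc, we get such an arc $\gamma$ which meets $A_i$ only in its endpoints. Let $N$ be a thin neighborhood of $\gamma$. Replace $A_i$ by $A_i\cup N$, and every other $A_j$ by $\overline{A_j\setminus N}$.

Since $\gamma\cap A_j\subset\partial A_j$, the other colors change by isotopies, by (N2). The arc $\gamma$ is properly embedded in the manifold $\overline{U\setminus A_i}$, so $A_i$ gains a $1$-handle joining $B$ to another component. If $B$ is a ball, two applications of (N1) show that the isotopy type of that other component is unchanged. In all cases every component still has connected boundary, and there is one extra component fewer. Repeat until all the extra balls are gone, and treat $R$ last.
\end{proof}

\subsection{The PL tiling.}

\begin{lemma}\label{lem:arc}
Under the hypotheses of Theorem~\ref{thm:general}, there is a PL arc $\tau\subset\partial P$ which meets at least $n$ of the tiles $gD$, and whose $G$-images are pairwise disjoint.
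\end{lemma}

\begin{proof}
A non-trivial rotation fixes a subspace of codimension at least two. Hence the set $F\subset\partial P$ of points with trivial stabilizer is connected, and $F/G$ is a PL $(n-1)$-manifold.

If $n\geq4$, take a path in $F$ through the relative interiors of all the sets $gD\cap\partial P$. By general position, its projection to $F/G$ can be perturbed to an embedded arc. Let $\tau$ be the corresponding lift.

If $n=3$, consider the disk $D_0=D\cap\partial P$. The elements $g\neq1$ for which $gD_0$ shares a boundary segment with $D_0$ generate $G$, and they form a set closed under inversion. Since $|G|\geq3$, there are two distinct such elements $g$ and $g'$. Choose points of $F\cap D_0\cap gD_0$ and $F\cap D_0\cap g'D_0$ in different orbits, and join them through the interior of $D_0$.
\end{proof}

\begin{proposition}\label{prop:PL}
Under the same hypotheses, $R$ is isotopic to a PL manifold $T$ whose $G$-images tile $P$. Moreover, $T$ agrees with $D$ outside $GC$, where $C$ is a compact polyhedron with pairwise disjoint $G$-images.
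\end{proposition}

\begin{proof}
We may assume that $\tau$ meets $D$. Let $C$ be a thin neighborhood of $\tau$ in $\R^n$ with disjoint $G$-images, and let $U$ be its interior. Put $O=\overline{\R^n\setminus P}$. The set $O\cap U$ and the non-empty sets $A_g=gD\cap U$ give at least $n+1$ colors tiling $U$.

If $M$ is $O$ or some $gD$, then $\tau\cap M=\tau\cap\partial M$. Both $M\cap U$ and $\partial M\cap U$ deformation retract to this set. So every component of every color has connected non-empty boundary in $U$.

Apply Lemma~\ref{lem:insert}, with $D\cap U$ as color $0$. Some compactly supported isotopy of $U$ returns the modified exterior color to $O\cap U$. Apply this isotopy to all colors. The resulting sets $A'_g$ tile $P\cap U$, where $A'_g=\emptyset$ if $A_g=\emptyset$. Put
\[
T=(D\setminus GU)\cup\bigcup_{g\in G}g^{-1}A'_g .
\]
Then $gT\cap hU=hA'_{h^{-1}g}$, so the $G$-images of $T$ tile $P$.

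For $g\neq1$, the set $T$ differs from $D$ in $g^{-1}U$ by an isotopy supported there. In $U$ it differs by an isotopy and the addition of a $1$-handle leading to a copy of $R$. Thus $T$ is a copy of $R$ joined to a ball by a $1$-handle, and it is isotopic to $R$ by (N1).
\end{proof}

\subsection{Straightening.}
A sequence of hyperplanes is \emph{generic} for a convex cell complex if each hyperplane misses the vertices of the subdivision cut out by its predecessors. Generic cuts can be straightened in any directions we like.

\begin{lemma}\label{lem:cut}
Let $\mathcal C$ be a finite complex of convex $\Phi$-polyhedra with union $Q$. Let $\mathcal D$ be its subdivision by a generic sequence of hyperplanes. Then some PL homeomorphism $h$ of $Q$ preserves each cell of $\mathcal C$ and takes each cell of $\mathcal D$ to a $\Phi$-polyhedron.
\end{lemma}

\begin{proof}
We use the following fact twice.
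\begin{quote}
$(*)$ Let $f_1,f_2$ be affine on the simplices of a finite complex, and non-zero with the same sign at each vertex. Then a PL homeomorphism preserving every simplex takes the sets where $f_1$ is negative, zero and positive to the corresponding sets for $f_2$.
\end{quote}
To prove it, form a derived subdivision for each $f_i$, placing the center of a simplex on $\{f_i=0\}$ whenever the simplex meets that set. The natural isomorphism between these subdivisions is the required map.

We induct on the number of hyperplanes, starting with the identity. Suppose $h$ has been found for $\mathcal D$, and let $\{\ell=0\}$ miss the vertices of $\mathcal D$. Let $L$ be the union of the cells on which $\ell<0$. If $L$ is empty, no cell is cut.

Otherwise form a derived subdivision $\mathcal D'$ in which each cell not contained in $L$ has its center in $\{\ell>0\}$. Let $\varphi$ be affine on the simplices of $\mathcal D'$, equal to $0$ at vertices in $L$ and to $1$ at the others. Then $\varphi^{-1}(0)=L$. For $0<\varepsilon<1$, the functions $\ell$ and $\varphi-\varepsilon$ satisfy the hypothesis of $(*)$.

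By induction $h(L)=\bigcup_\sigma\{\alpha_{\sigma j}\leq q_{\sigma j}\text{ for all }j\}$, with $\alpha_{\sigma j}\in\pm\Phi$ and $q_{\sigma j}\in\Q$. The PL function
\[
\psi=\min_\sigma\max_j\,\max(0,\alpha_{\sigma j}-q_{\sigma j})
\]
has zero set $h(L)$. Subdivide $\mathcal D'$ so that $\psi\circ h$ is affine on simplices. For small rational $\varepsilon>0$, the functions $\varphi-\varepsilon$ and $\psi\circ h-\varepsilon$ satisfy the hypothesis of $(*)$ on this subdivision.

Composing the two maps given by $(*)$, we obtain a homeomorphism $u$ which preserves every cell $c$ of $\mathcal D$. The map $h\circ u$ takes the parts of $c$ where $\ell\leq0$, $\ell=0$ and $\ell\geq0$ to the parts of $h(c)$ where $\psi\leq\varepsilon$, $\psi=\varepsilon$ and $\psi\geq\varepsilon$. All three are $\Phi$-polyhedra.
\end{proof}

\begin{proposition}\label{prop:straight}
If the dissection is $\Phi$-rational, the manifold $T$ of Proposition~\ref{prop:PL} is isotopic to a $\Phi$-polyhedron whose $G$-images tile $P$.
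\end{proposition}

\begin{proof}
Cut $P$ by a finite $G$-invariant family of hyperplanes $\{\alpha=q\}$, with $\alpha\in\Phi$ and $q\in\Q$, to get a cell complex $\mathcal C$ having $D$ as a subcomplex. Let $Q$ be the union of the closed $n$-cells which meet $C$. It is a neighborhood of $C\cap P$ in $P$. We take the mesh so small that the $G$-images of $Q$ are disjoint.

\emph{Step 1: making the interfaces generic.} Let $W$ be the union of the frontiers of the tiles in $P$. Initially $W\cap Q$ lies in the union of $C$ and the $(n-1)$-skeleton of $\mathcal C$. For each $g\in G$ in turn, perform the following move on the current tiling. Let $L=gT\cap C$, and let $N_g$ be a thin neighborhood of $L$ in $P$, contained in the relative interior of $Q$. Add $N_g$ to $gT$, remove its relative interior from the other tiles, and repeat this equivariantly in each image of $Q$. By (N2) and (N3), $T$ changes by an isotopy, and its $G$-images still tile $P$.

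A move deletes the relative interior of $N_g$ from $W$, and adds to $W\cap Q$ only points of the frontier of $N_g$. Every point of $C\cap P$ lies in some $N_g$. Otherwise it would stay in its original tile until that tile's turn, and would then belong to $L$. So after all the moves, $W\cap Q$ lies in the union of the $(n-1)$-skeleton and the frontiers of the $N_g$.

We choose the $N_g$ so that these frontiers lie in a generic sequence of hyperplanes. At a given move, write $L$ as a finite union of convex sets $\{\ell_j\leq0\text{ for }j\in J_\sigma\}$. Here $\ell_1,\dots,\ell_s$ are non-constant affine functions. For $c\in\R_{>0}^s$, use the function
\[
f=\min_\sigma\max_{j\in J_\sigma}\max(0,\ell_j/c_j).
\]
The frontier of $\{f\leq\delta\}$ lies in the hyperplanes $\{\ell_j=t_j\}$ with $t=\delta c$. Append these to the hyperplanes from earlier moves. Genericity can fail only if some $t_j$ equals the value of $\ell_j$ at a vertex of the preceding subdivision. That value is one of finitely many affine functions of $t_1,\dots,t_{j-1}$. So the bad vectors $t$ lie in finitely many affine hyperplanes of $\R^s$. Choose $c$ parallel to none of them. Then all but finitely many $\delta$ are good.

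\emph{Step 2: straightening.} Now each tile meets the interior of $Q$ in a union of $n$-cells of a generic subdivision $\mathcal D$ of $\mathcal C|_Q$. Take $h$ from Lemma~\ref{lem:cut}, and define it on $gQ$ to be $ghg^{-1}$. Extend it over the remaining cells of $\mathcal C$, in order of dimension, by coning from their centroids.

The result is a $G$-equivariant PL homeomorphism of $P$ preserving every cell of $\mathcal C$. By the Alexander trick, applied cell by cell, it is isotopic to the identity, and the isotopy extends radially to $\R^n$. The tile $T$ is a union of cells of $\mathcal C$ and $G$-images of cells of $\mathcal D$. Hence $h(T)$ is a $\Phi$-polyhedron, and its $G$-images tile $P$.
\end{proof}

\subsection{Proof of the main theorem.}
Propositions~\ref{prop:PL} and~\ref{prop:straight} prove Theorem~\ref{thm:general}. Applying it to the dissections of Sections~\ref{ex:a}, \ref{ex:b} and~\ref{ex:c}, and using Lemma~\ref{lem:rep}, we obtain parts (a), (b) and (c) of Theorem~\ref{thm:main}.\qed

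\section{Fewer tiles are not enough}\label{sec:lower}

\subsection{The examples.}
Write $\TT^m=(\R/2\pi\Z)^m$. Let $E$ be the exterior of the trefoil in $S^3$. The trefoil is preserved by a half-turn whose axis meets it in two points. Placing $\infty$ at one of them, we realize $E$ as a compact subset of $\R^3$ invariant under $\rho_\pi$, where $\rho_s$ is the rotation through $s$ about a fixed line. The map $\rho_\pi$ acts by $-1$ on $H_1(E)\cong\Z$.

Put $X=E$ if $n=3$. For $n\geq4$ put
\[
X=\{(\rho_{\theta_1/2}(e),\theta):e\in E,\ \theta\in\TT^{n-3}\}\subset\R^3\times\TT^{n-3}.
\]
Since $\R^a\times S^1$ embeds in $\R^{a+1}$ for $a\geq1$, we may regard $X$ as a submanifold of $S^n$, with $\infty$ in its interior. Define $R_n=\overline{S^n\setminus X}\subset\R^n$. Its boundary is a torus bundle over $\TT^{n-3}$, so it is connected. The manifold $R_3$ is a knotted solid torus.

\begin{lemma}\label{lem:X}
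There is a map $j\colon\TT^{n-1}\to\partial X$ inducing an injection into $\pi_1(X)$. If $n\geq4$, then $H_1(R_n;\Z)$ is finite and every homomorphism $\pi_1(R_n)\to\pi_1(X)$ is trivial.
\end{lemma}

\begin{proof}
The torus $\partial E$ is incompressible in $E$, which settles the case $n=3$. For $n\geq4$, the manifold $X$ is double covered by $E\times\TT^{n-3}$. Let $j$ be the restriction of the covering map to the boundary.

The deck transformation is $\rho_\pi$ times a translation. Taking invariants gives $H^*(X;\Q)\cong H^*(\TT^{n-3};\Q)$. Thus $H^{n-2}(X;\Q)=0$, and $H_1(R_n;\Q)=0$ by Alexander duality.

The group $\pi_1(X)$ is an extension of $\Z^{n-3}$ by $\pi_1(E)$. Since the trefoil is fibered, $\pi_1(E)$ is an extension of $\Z$ by a free group. A group with finite abelianization has no non-trivial homomorphism to a free abelian group or to a free group. Apply this to the three layers in turn.
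\end{proof}

\begin{proposition}\label{prop:lower}
If a convex body is tiled by congruent copies of a set isotopic to $R_n$, then every tile meets at least $n-1$ other tiles.
\end{proposition}

\begin{proof}
Fix a tile and identify the closure of its complement in $S^n$ with $X$. Let $O$ be the closure of the complement of the convex body in $S^n$; it is a ball. The set $O$ and the other tiles lie in $X$. Moreover, $\partial X$ is covered by $O$ and the tiles meeting the fixed one.

Let $A$ be $O$ or one of these tiles, and suppose that $\pi_1(A)\to\pi_1(X)$ is trivial. We claim that $H^1(\TT^{n-1};\Z)$ restricts to zero on a neighborhood of the closed set $Z=j^{-1}(A)$.

The universal cover of $X$ has a section over $A$. By Lemma~\ref{lem:X}, its pullback under $j$ is a disjoint union of copies of the universal cover of $\TT^{n-1}$. So each angular coordinate $\theta_i$ has a continuous real lift on $Z$. Extend this lift to a real function $\phi_i$ on the torus. The open set on which $\theta_i-\phi_i\not\equiv\pi$ contains $Z$, and $\theta_i$ is null-homotopic there. This proves the claim.

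If $n\geq4$, the claim applies to every $A$, by Lemma~\ref{lem:X}. Suppose that at most $n-2$ tiles meet the fixed one. Then $\TT^{n-1}$ is covered by $n-1$ open sets, on each of which $H^1(\TT^{n-1};\Z)$ vanishes. Hence every product of $n-1$ classes of degree one is zero, which is false.

If $n=3$, suppose that $\partial X$ is covered by $O$ and at most one tile $T'$. By the claim, $\partial X\cap O$ lies in the interior of a compact subsurface $F$ on which $H^1(\partial X)$ vanishes. Each boundary curve of $F$ then bounds a disk in $\partial X$. Removing the interiors of the maximal such disks leaves a connected surface $F'$ carrying $\pi_1(\partial X)$. It cannot lie in $F$, so it lies in $\overline{\partial X\setminus F}\subset T'$. The image of $\pi_1(T')\cong\Z$ in $\pi_1(X)$ then contains $\Z^2$, which is absurd.
\end{proof}

Re-embedding $R_n$ can save at most two tiles.

\begin{proposition}\label{prop:homeo}
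Let $n\geq4$. If a PL submanifold of $\R^n$ homeomorphic to $R_n$ $k$-tiles a convex polytope, then $k\geq n-2$.
\end{proposition}

\begin{proof}
Use rational coefficients. Let $T$ be a tile and put $X'=\overline{S^n\setminus T}$. The boundary $\partial T$ fibers over $\TT^{n-3}$. The pullbacks of the $n-3$ coordinate classes have non-zero product, as one sees in the double cover $\partial E\times\TT^{n-3}$. Since $H^1(T)=0$, the Mayer--Vietoris sequence shows that these classes extend to $X'$. But $X'$ is covered by $k$ subpolyhedra with vanishing $H^1$, namely the other tiles and the exterior. So $k>n-3$.
\end{proof}

\subsection{Three polycubes.}

\begin{proposition}\label{prop:three}
If three congruent connected polycubes tile a $3$-cube, then two of them are disjoint.
\end{proposition}

\begin{proof}
Let the cube be $[0,1]^3$. Suppose that some tiles are not made of axis-parallel cells. Their union is still a finite union of axis-parallel boxes, so it looks like an octant near its lexicographically least point. A cell of one of these tiles containing that point must be axis-parallel, a contradiction. Filling in cells in lexicographic order now shows that all cells belong to one grid.

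From now on we regard tiles as sets of cells. The \emph{trace} of a tile on a face or edge is the set of its cells along that face or edge. Subsets of $[0,1]$ are compared up to finite sets.

\emph{Step 1: bounding boxes.} Some tile contains three corner cells, so the bounding box of a tile has dimensions $c\times1\times1$. If $c=1$, all congruences between tiles are symmetries of the cube, and the eight corner cells are shared equally among three tiles. Hence $b=1-c>0$, and each tile has a \emph{short} direction. Call the two faces of its bounding box normal to this direction its \emph{ends}. An edge of an end is \emph{full} if the tile contains every cell along it.

Two tiles have the same short direction and touch opposite faces normal to it. Otherwise we could choose, in each direction, a face missed by all tiles short in that direction, and the corner cell common to these three faces would be in no tile. So we may assume $T_1\subset\{x\leq c\}$ and $T_2\subset\{x\geq b\}$.

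Suppose $T_3$ is also short in $x$. Then one of the faces $x=0$, $x=1$ meets only one tile, so every tile contains a complete layer of cells normal to $x$. The middle layer separates the other two tiles, and we are done.

It remains to exclude the case $T_3\subset\{a\leq y\leq a+c\}$, where we may assume $0\leq a\leq b/2$. In this case $T_1$ has the full edge $e=\{x=0,y=1\}$, and $T_2$ has the full edge $\{x=1,y=1\}$.

\emph{Step 2: the congruence $g\colon T_1\to T_2$.} Write $w=(y,z)$. Then $g(x,w)$ is $(1-x,rw)$ or $(x+b,rw)$, for a symmetry $r$ of the square. We show that the second form can be arranged, so suppose $g$ has the first.

If $r$ interchanges the $y$ and $z$ directions, then $T_1$ has full edges in both directions on the face $x=0$, and so does $T_2$ on $x=1$. Then $T_3$ has a full edge in the $z$ direction. It lies on one of these two faces and crosses a full $y$-edge there, which is impossible.

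So $g$ is a \emph{sign change}: it replaces some of the coordinates $s$ by $1-s$. It interchanges $T_1$ and $T_2$, and so belongs to the group $\Sigma$ of sign changes preserving $T_3$. Suppose no element of $\Sigma$ reverses $y$. Transporting $\Sigma$ to $T_1$ gives a group of $|\Sigma|$ sign changes which preserve $T_1$ and do not reverse $x$. They commute with $g$, so they preserve $T_2$ and $T_3$, and therefore make up all of $\Sigma$. This contradicts $g\in\Sigma$. Hence the tiles have a symmetry interchanging their ends. Composing with it, we may assume $g(x,w)=(x+b,rw)$.

\emph{Step 3: rows.} Let $\sigma_w\subset[0,c]$ and $U_w\subset[0,1]$ be the traces of $T_1$ and $T_1\cup T_2$ on the row of cells over $w$. Then
\begin{equation}\label{eq:row}
U_w=\sigma_w\sqcup(b+\sigma_{r^{-1}w}).
\end{equation}
Call $J\subset[0,1]$ \emph{alternating} if, for $x\in[0,c]$, exactly one of $x$ and $x+b$ lies in $J$. Complements and reflections of alternating sets are alternating. Equation \eqref{eq:row} has three consequences.
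\begin{enumerate}
\item[(i)] If $U_w=[0,1]$ along an $r$-orbit, then $1/b$ is an even integer, and along that orbit $\sigma_w=I:=[0,b]\cup[2b,3b]\cup\dots\cup[c-b,c]$. This follows by solving \eqref{eq:row} from left to right.
\item[(ii)] $U_w$ cannot equal one alternating set $J$ along an $r$-orbit. For then $\sigma_w$ and $b+\sigma_w$ both lie in $J$, so these $\sigma_w$ are all empty, and so is $J$.
\item[(iii)] Either $r$ is a quarter turn, or $r$ is a sign change which reverses $y$ only if $a=b/2$. For if $r^2=1$, then $U_w$ and $U_{rw}$ have equal length, so $r$ preserves the projection of $T_3$ to the square.
\end{enumerate}

\emph{Step 4: the case $a>0$.} Now $T_1$ has two opposite full $z$-edges on $x=0$, and $T_2$ has two on $x=1$. If $r$ were a quarter turn, every tile would have an opposite pair of full edges in each long direction. A full $y$-edge of $T_1$ would then cross a full $x$-edge of $T_3$ on the face $z=0$. So $r$ is a sign change.

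By (i), the trace of $T_1$ on each of the faces $y=0,1$ is $\{x\in I\}$. Put $J=a+I$ and $J'=1-J=b-a+I$. These sets are alternating, they overlap, and they coincide if $r$ reverses $y$. A congruence $\rho\colon T_1\to T_3$ takes $\{x\in I\}$ to $\{y\in J\}$, because $c-I=I$.

Suppose $\rho$ takes the $y$ direction to the $x$ direction. Then $T_3$ has trace $\{y\in J\}$ on $x=0,1$. So $T_1$ has trace $\{y\notin J\}$ on $x=0$, and $T_2$ has the same trace on $x=1$. Using $g$, we see that both ends of $T_1$ have trace $\{y\notin J\}$. Applying $\rho$, we find that $U_w$ is one and the same alternating set for all rows in the ends of $T_3$. This contradicts (ii).

Suppose $\rho$ takes the $y$ direction to the $z$ direction, and $\{y\in J\}$ to $\{z\in J_0\}$, where $J_0\in\{J,J'\}$. Then $T_3$ has trace $\{y\in J\}$ on $z=0,1$. By (i), $T_1$ has trace $\{x\in I,\,y\notin J\}$ on these faces. So $T_3$ has trace $\{y\in J,\,z\notin J_0\}$ on $x=0,1$. It follows that, on each end of $T_1$, all $z$-rows with $y\in J$ have the same alternating trace. This trace is $J_0$ or $1-J_0$, so the two ends agree if $r$ reverses $y$. Apply $\rho$, and take a row $w$ in the end $y=a$ of $T_3$ with $z\in J\cap J'$. Its $r$-orbit contradicts (ii).

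\emph{Step 5: the case $a=0$.} By (iii), $r$ is the identity, the reversal of $z$, or a quarter turn. After reversing $x$ and interchanging $T_1$ with $T_2$ if necessary, there is a congruence $\rho\colon T_1\to T_3$ taking the face $x=0$ to the face $y=0$. It is a symmetry of the cube. We label the rows along edges of the cube by $w\in\{0,1\}^2$. Note that $U_{(1,z)}=[0,1]$, so $\sigma_{(1,z)}\supset[0,b]$. Note also that the face $x=0$ is shared by $T_1$ and $T_3$ alone. Up to reversing $z$, there are three possibilities for $\rho(e)$. Below, $z'$ denotes either $z$ or $1-z$.

If $\rho(e)=\{x=1,y=0\}$, then $\rho(x,y,z)=(y,x,z')$ is an involution. It therefore preserves $T_2$, which is impossible because it changes the short direction of $T_2$.

If $\rho(e)=\{x=0,y=0\}$, then $\rho(x,y,z)=(1-y,x,z')$. Following the cell at $(x,1,z)$ through two applications of $\rho$ gives
\[
U_{(0,z)}=1-\sigma_{(1,z)}\qquad(z=0,1).
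\]
If $r$ is a sign change, (i) gives $U_{(0,z)}=1-I$ for both $z$, contradicting (ii). If $r$ is a quarter turn, then $r^{-1}(0,z)=(1,z)$ for one value of $z$. Comparing lengths in \eqref{eq:row} gives $\sigma_{(0,z)}=\emptyset$, and hence $U_{r(0,z)}\subset[0,c]$. But all four sets $U_w$ contain $[c,1]$.

If $\rho(e)=\{y=0,z=0\}$, then $\rho(x,y,z)=(z',x,1-y)$. For $z'=1-z$, the map $\rho$ fixes the corner $(0,0,1)$, whose cell would lie in both $T_1$ and $T_3$. So $z'=z$. We have $U_{(0,0)}=\emptyset$. Following the cell at $(x,1,0)$ through three applications of $\rho$ gives
\[
U_{(0,1)}=[0,1]\setminus(1-\sigma_{(1,0)})\supset[0,b].
\]
Thus $\sigma_w\neq\emptyset$ for the three corners $w\neq(0,0)$. By \eqref{eq:row}, $r$ fixes $(0,0)$, so $r$ is the identity. Then $\sigma_{(1,0)}=I$ by (i), and $U_{(0,1)}$ is alternating. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
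The first assertion follows from Proposition~\ref{prop:lower}. If three congruent copies of a polycube isotopic to $R_3$ tiled a cube, the same proposition would make them meet pairwise, contrary to Proposition~\ref{prop:three}.
\end{proof}

\end{document}
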